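\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\ACK}{\textsc{Ackermann}}
\newcommand{\PSPACE}{\textsc{PSpace}}

\title{HDT0L systems and indexed languages over linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An HDT0L system over a group $G$ applies to a fixed word the sequence of substitutions named by its input, and evaluates the result in $G$. We determine the complexity of the equivalence problem for these systems over every finitely generated linear group $G$. It is solvable in polynomial time if $G$ is nilpotent, \PSPACE-complete if $G$ is virtually nilpotent but not nilpotent, and \ACK-complete otherwise. In particular, the problem of Seidl, Maneth and Kemper on equivalence of tree transducers with outputs in a free group has no primitive recursive solution. We also prove that inclusion of an indexed language in the word problem of $G$ is decidable, and is \ACK-complete unless $G$ is virtually nilpotent. This applies to the two-sided Dyck language, although inclusion in the one-sided Dyck language is known to be undecidable.
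\end{abstract}

\section{Introduction}
\label{sec:intro}

By the theorem of Albert--Lawrence \cite{AL} and Guba \cite{Guba}, every system of equations in finitely many unknowns over a free monoid or a free group is equivalent to a finite subsystem. One of its first applications was the decidability of equivalence for HDT0L systems, due to Culik--Karhum\"aki \cite{CK} and Ruohonen \cite{Ru}; see also \cite{Hon}. Filiot and Reynier \cite{FR} identified these systems with copyful streaming string transducers. Seidl, Maneth and Kemper \cite{SMK} extended the decidability result to deterministic top-down tree transducers, with outputs either in a free monoid or in a free group. HDT0L systems are the case of monadic input trees.

All these procedures terminate because of Hilbert's basis theorem, and their cost has remained poorly understood. Benedikt, Duff, Sharad and Worrell \cite{BDSW} proved that zeroness of polynomial automata is \ACK-complete. This gives an Ackermannian upper bound for HDT0L systems, since products of matrices are polynomial maps. Their lower bound does not carry over, because it uses both ring operations, and a transducer can only multiply group elements or concatenate words. The other known results for free groups concern restricted transducers. For example, L\"obel, Luttenberger and Seidl \cite{LLS} gave a polynomial time algorithm for tree transducers that do not copy their input. As far as we know, it was open whether the general problem over a free group is primitive recursive, or even elementary.

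A related question, which goes back to Anisimov (see \cite{Yor}), asks whether all words of a given language represent the identity of a given group. For context-free languages and a free group it is solvable in polynomial time; this follows from Plandowski's test sets \cite{Pl}, see \cite{LLS}. The next classical family is that of indexed languages \cite{Aho}. Here Uezato--Minamide \cite{UM} and Kobayashi \cite{Kob} proved that inclusion in the one-sided Dyck language is undecidable. We are not aware of a corresponding result, positive or negative, for the two-sided Dyck language, that is, for the word problem of a free group.

We solve the following problem for all finitely generated linear groups, over fields of any characteristic.

\medskip
{\bf Problem.}
{\it Given a group $G$, determine the complexity of the problem $\Eq(G)$ of equivalence of HDT0L systems with outputs in $G$.}
\medskip

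The group is fixed and is not part of the input. Precise definitions are in Section \ref{sec:prelim}. Our results are as follows.

\begin{theorem}
\label{th:main}
Let $G$ be a finitely generated linear group.
\begin{enumerate}
\item If $G$ is nilpotent, then $\Eq(G)$ is solvable in polynomial time.
\item If $G$ is virtually nilpotent but not nilpotent, then $\Eq(G)$ is \PSPACE-complete.
\item If $G$ is not virtually nilpotent, then $\Eq(G)$ is \ACK-complete.
\end{enumerate}
The lower bounds hold for systems with two substitutions, even if one of the two systems always outputs $1$.
\end{theorem}

The third case includes non-abelian free groups, hyperbolic surface groups, $SL_n(\mathbb Z)$ for $n\geqslant 2$, the groups $BS(1,n)$ for $n\geqslant 2$, and the lamplighter group.

\begin{cor}
Equivalence of total deterministic top-down tree transducers with outputs in a non-abelian free group is \ACK-hard. The length of a shortest input distinguishing two HDT0L systems over such a group has no primitive recursive bound.
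\end{cor}
\begin{proof}
An HDT0L system is a total top-down transducer on monadic trees, whose states are the letters being substituted. A primitive recursive bound would give a primitive recursive algorithm by exhaustive search.
\end{proof}

Denote by $\Inc(G)$ the problem of deciding whether every word generated by a given indexed grammar represents $1$ in $G$.

\begin{theorem}
\label{th:indexed}
Let $G$ be a finitely generated linear group. Then $\Inc(G)$ is decidable. It is solvable in elementary time if $G$ is virtually nilpotent, and is \ACK-complete otherwise.
\end{theorem}

\begin{cor}
Inclusion of an indexed language in the two-sided Dyck language on at least two pairs of letters is decidable and \ACK-complete.
\end{cor}

The lower bound does not need linearity.

\begin{theorem}
\label{th:hard}
Suppose that a finitely generated group $G$ contains a non-abelian free group, or a finitely generated solvable group which is not virtually nilpotent. Then $\Eq(G)$ and $\Inc(G)$ are \ACK-hard.
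\end{theorem}

The proofs draw on several earlier ideas. From \cite{BDSW} we take the simulation of a reset counter machine in which one register is annihilated by an illegal decrement. There this register holds a product of numbers, and here it holds an iterated commutator. Commutators have long been used to express disjunctions of group equations \cite{AL2} and to simulate Boolean gates \cite{Bar}. Our Ackermannian upper bound is the argument of \cite{BDSW}, written for an arbitrary field. The bounds for virtually nilpotent groups rest on Sch\"utzenberger's method for weighted automata \cite{Sch}.

Our reduction uses cancellation in an essential way. It says nothing about outputs in a free monoid, so we leave the original case open.

\begin{question}
Is equivalence of HDT0L systems over a free monoid primitive recursive?
\end{question}

\section{Substitutions, transducers, complexity classes}
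\label{sec:prelim}

Throughout the paper $G$ is a group with a fixed finite generating set $S=S^{-1}$. Elements of $G$ are given as words in $S^*$. We write $[x,y]=x^{-1}y^{-1}xy$ and $[x,y_1,\ldots,y_m]=[[x,y_1,\ldots,y_{m-1}],y_m]$. For $m=0$ the latter expression is $x$.

\subsection{HDT0L systems and transducers}

\begin{definition}
An \emph{HDT0L system} $H$ over $G$ consists of finite alphabets $A$ and $X$, endomorphisms $\sigma_a$ $(a\in A)$ of the free monoid $X^*$, a morphism $h_0:X^*\to S^*$, and a word $u\in X^*$. For $w=a_1\cdots a_k\in A^*$ put $\sigma_w=\sigma_{a_1}\circ\cdots\circ\sigma_{a_k}$, and let $H(w)\in G$ be the element represented by $h_0(\sigma_w(u))$.
\end{definition}

The problem $\Eq(G)$ asks whether two systems $H,H'$ with the same alphabet $A$ satisfy $H(w)=H'(w)$ for all $w$. We call $H$ \emph{null} if $H(w)=1$ for all $w$.

The following model is more convenient in constructions.

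\begin{definition}
A \emph{transducer} over $G$ consists of a complete deterministic finite automaton with input alphabet $A$, a finite set $X$ of registers with initial values in $G$, and the following words over $X\cup X^{-1}\cup S$:
\begin{enumerate}
\item an \emph{update} $\sigma_{q,a}(x)$ for every state $q$, letter $a$ and register $x$;
\item a finite set of \emph{tests} for every state $q$.
\end{enumerate}
On reading $a$ in state $q$, all registers $x$ are simultaneously assigned the current values of the words $\sigma_{q,a}(x)$. The transducer is \emph{null} if, after every input, all tests of the current state have value $1$.
\end{definition}

When we describe updates, registers which are not mentioned keep their values. An HDT0L system is a transducer with one state and one test $u$, in which the updates and the test are words in $X^*$. After the input $w$ its registers have the values $h_0\circ\sigma_w$.

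\begin{lemma}
\label{le:normal}
The following problems are equivalent under polynomial time reductions: $\Eq(G)$; nullity of transducers over $G$; nullity of HDT0L systems over $G$ with $|A|=2$.
\end{lemma}
\begin{proof}
The third problem is a special case of the first: take the empty word as the word $u$ of the second system. To reduce the first problem to the second, take the disjoint union of the registers of $H$ and $H'$, and the test $u(u')^{-1}$.

Now start with a transducer. Add a register $z$ with initial value $1$. For every test $r$ add an input letter which assigns $r$ to $z$ in the states having $r$ as a test, and does nothing else. The transducer is null if and only if $z$ always has value $1$.

Encode the input letters by binary words of equal length. The states remember the part of the code word read so far, and the update is performed when the code word is complete. Unused code words do nothing. Next add a register with constant value $s$ for every $s\in S$, and a register holding $x^{-1}$ for every register $x$. All updates then become positive words in the registers. Denote the enlarged set of registers again by $X$, the set of states by $Q$, and the transition function by $\delta$.

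Finally, use the alphabet $Q\times X$. The letter $(q,x)$ will hold the value of $x$ if $q$ is the current state, and $1$ otherwise. This determines $h_0$. Write $v^{(q)}$ for the word $v$ with each $x$ replaced by $(q,x)$, and put
$$\sigma_a(q',x)=\prod_{q\,:\,\delta(q,a)=q'}\sigma_{q,a}(x)^{(q)},\qquad u=\prod_{q\in Q}(q,z).$$
In each product only the factor belonging to the current state can be non-trivial. So the stated invariant is preserved, and the output is the value of $z$.
\end{proof}

\subsection{The class \ACK}

Put $F_0(x)=x+1$, let $F_{k+1}(x)$ be the $(x+1)$-st iterate of $F_k$ at $x$, and put $F_\omega(x)=F_{x+1}(x)$. The class \ACK\ consists of the problems solvable in time $F_\omega(p(n))$ for some primitive recursive $p$. It is closed under complements and primitive recursive reductions, and does not change if the running time is allowed to be an elementary function of $F_\omega(p(n))$. Completeness is understood with respect to primitive recursive reductions, and an \ACK-hard problem has no primitive recursive algorithm. See \cite{Schmitz} for these facts.

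A \emph{reset counter machine} is a finite directed graph with an initial and a target vertex. Each edge increments, decrements, or resets to zero one of the counters $n_1,\ldots,n_d$. The counters start at $0$. A path from the initial vertex is \emph{legal} if it never decrements a counter whose value is $0$.

\begin{proposition}[\cite{Urq,Schn}; see \cite{Schmitz}]
\label{pr:reset}
It is \ACK-hard to decide whether a reset counter machine has a legal path to its target vertex.
\end{proposition}

A sequence $\mu_0,\mu_1,\ldots$ in $\mathbb N^m$ is \emph{bad} if there are no $i<j$ with $\mu_i\leqslant\mu_j$ in every coordinate. We need the length function theorem for Dickson's lemma, with the control function $x\mapsto x^2$.

\begin{proposition}[\cite{FFSS,SS}]
\label{pr:dickson}
There is a primitive recursive function $p$ with the following property. If $r\geqslant 2$, then every bad sequence in $\mathbb N^m$ in which the coordinates of $\mu_i$ are at most $r^{2^i}$ has length at most $F_\omega(p(m+r))$.
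\end{proposition}

\section{Iterated commutators}
\label{sec:lower}

\subsection{From commutators to lower bounds}

\begin{definition}
A pair $(f,t)$ of elements of $G$ is \emph{persistent} if
$$[f,t^{c_1},\ldots,t^{c_m}]\neq1$$
for all $m\geqslant0$ and all positive integers $c_1,\ldots,c_m$. It is \emph{non-Engel} if this holds for all $m$ when $c_1=\cdots=c_m=1$.
\end{definition}

\begin{proposition}
\label{pr:ackhard}
If $G$ has a persistent pair, then nullity of transducers over $G$ is \ACK-hard.
\end{proposition}
\begin{proof}
Let $(f,t)$ be persistent, and consider a reset counter machine with $d$ counters. The input letters of our transducer are the edges of the machine. Its states are the vertices, together with a sink which is entered when the input ceases to be a path from the initial vertex. There are registers $z_1,\ldots,z_d$ with initial value $t$, and a register $y$ with initial value $f$. The updates are
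$$
\begin{array}{ll}
\text{increment } n_i: & z_i\leftarrow z_it,\\
\text{reset } n_i: & z_i\leftarrow t,\\
\text{decrement } n_i: & z_i\leftarrow z_it^{-1},\quad y\leftarrow[y,z_it^{-1}].
\end{array}
$$
The target vertex has the test $y$, and the other states have no tests.

Along a legal path we have $z_i=t^{n_i+1}$. Therefore $y=[f,t^{c_1},\ldots,t^{c_m}]$, where $c_j$ is the value of the relevant counter just before the $j$-th decrement. All $c_j$ are positive, so $y\neq1$.

If a path is not legal, then at its first illegal decrement $z_i=t$, and $y$ receives the value $[y,1]=1$. Since $[1,g]=1$ for every $g$, it keeps this value forever.

Thus the transducer is null if and only if no legal path reaches the target. Now apply Proposition \ref{pr:reset}.
\end{proof}

\begin{proposition}
\label{pr:pspacehard}
If $G$ has a non-Engel pair, then nullity of transducers over $G$ is \PSPACE-hard.
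\end{proposition}
\begin{proof}
Let $(f,t)$ be non-Engel. By \cite{Koz} it is \PSPACE-hard to decide whether complete deterministic automata $\mathcal A_1,\ldots,\mathcal A_m$ over an alphabet $\Sigma$ accept a common word.

For every state $p$ of $\mathcal A_i$ take a register $x_{i,p}$, which holds $t$ if $\mathcal A_i$ is in state $p$, and $1$ otherwise. This is maintained by assigning to $x_{i,p'}$, on reading $a\in\Sigma$, the product of the $x_{i,p}$ over all $p$ that $a$ sends to $p'$. Let $z_i$ be the product of the $x_{i,p}$ over the accepting states of $\mathcal A_i$. Take one more register $y$ with initial value $f$.

The finite control checks that the input has the form $w\#^m$ with $w\in\Sigma^*$. At the $i$-th letter $\#$ it performs $y\leftarrow[y,z_i]$, and after the last one it tests $y$. If all the automata accept $w$, then $y=[f,t,\ldots,t]\neq1$. Otherwise some $z_i$ has value $1$, and $y=1$.
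\end{proof}

\subsection{Existence of the pairs}

We use the following result of Groves \cite{Gro}, in the form established by Breuillard \cite[Sections 4 and 5]{Br}.

\begin{proposition}
\label{pr:groves}
A finitely generated solvable group which is not virtually nilpotent has a subgroup of finite index with a homomorphism to the affine group $\{x\mapsto\lambda x+b\}$ of some field, such that the image is not virtually nilpotent.
\end{proposition}

\begin{lemma}
\label{le:persistent}
A group satisfying the hypothesis of Theorem \ref{th:hard} has a persistent pair. In particular, so does every finitely generated linear group which is not virtually nilpotent.
\end{lemma}
\begin{proof}
Suppose that $f,t$ freely generate a subgroup $F$. The centralizer of $t^c$ in $F$ is $\langle t\rangle$ for every $c>0$. So if $y\in F\setminus\langle t\rangle$, then $[y,t^c]$ is a non-trivial element of $[F,F]$. As $[F,F]\cap\langle t\rangle=1$, it again lies outside $\langle t\rangle$. By induction $(f,t)$ is persistent.

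In the solvable case let $\Gamma$ be the image given by Proposition \ref{pr:groves}. The multipliers $\lambda$ of its elements form a finitely generated abelian group. If they were all roots of unity, this group would be finite and $\Gamma$ would be virtually abelian. Hence some $t\in\Gamma$ has a multiplier $\lambda$ which is not a root of unity. Since $\Gamma$ is not abelian, it contains a translation $f$ by some $b\neq0$. Then $[f,t^{c_1},\ldots,t^{c_m}]$ is the translation by
$$(\lambda^{-c_1}-1)\cdots(\lambda^{-c_m}-1)\,b\neq0.$$
So $(f,t)$ is persistent, and so is any pair of preimages of $f$ and $t$.

The last assertion follows from the Tits alternative \cite{Tits}: a finitely generated linear group is virtually solvable or contains a non-abelian free group.
\end{proof}

\begin{lemma}
\label{le:engel}
A finitely generated virtually nilpotent group which is not nilpotent has a non-Engel pair.
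\end{lemma}
\begin{proof}
Such a group satisfies the maximal condition on subgroups. Baer \cite{Baer} proved that a group with this condition is nilpotent if for all $f,t$ some commutator $[f,t,\ldots,t]$ is trivial.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

By Lemma \ref{le:normal} it is enough to decide nullity of one HDT0L system $H$. In this section $n=|X|$, and $D\geqslant2$ bounds the lengths of $u$ and of all words $\sigma_a(x)$ and $h_0(x)$.

\subsection{Linear groups}

\begin{proposition}
\label{pr:ack}
If $G$ is a finitely generated linear group, then nullity of HDT0L systems over $G$ is in \ACK.
\end{proposition}
\begin{proof}
Let $G\leqslant GL_d(K)$, where $K$ is a finitely generated field. Assign to each $x\in X$ a $d\times d$ matrix of indeterminates, and let $R$ be the polynomial ring over $K$ in these $m=nd^2$ indeterminates. Every $v\in X^*$ gives a matrix over $R$, and $\sigma_a$ induces an endomorphism of $R$ which sends the matrix of $v$ to the matrix of $\sigma_a(v)$.

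Let $I_k$ be the ideal generated by the entries of the matrices $\sigma_w(u)-1$ with $|w|\leqslant k$. These entries have degree at most $D^{k+1}$. The ideal $I_{k+1}$ is generated by $I_0$ and the images of $I_k$ under the $\sigma_a$. Consequently, if $N$ is the least integer with $I_N=I_{N+1}$, then $I_k=I_N$ for all $k\geqslant N$.

Fix a monomial order which refines the total degree. For $k<N$, take a generator of $I_{k+1}$ lying outside $I_k$, and reduce it modulo a Gr\"obner basis of $I_k$. The remainder is a non-zero element of $I_{k+1}$ of degree at most $D^{k+2}$. Its leading monomial $\mu_k$ is not the leading monomial of any element of $I_k$. For $j<k$ every multiple of $\mu_j$ is such a leading monomial, so $\mu_j$ does not divide $\mu_k$. Thus the exponent vectors of $\mu_0,\ldots,\mu_{N-1}$ form a bad sequence. Since $D^{k+2}\leqslant(D^2)^{2^k}$, Proposition \ref{pr:dickson} gives $N\leqslant F_\omega(p(m+D^2))$.

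If $H(w)=1$ for all $|w|\leqslant N$, then the tuple of matrices given by $h_0$ is a zero of $I_N$. It is then a zero of every $I_k$, so $H$ is null. It remains to evaluate $H$ on all inputs up to the above bound. Multiplying matrices over $K$, this takes time elementary in the bound and the size of $H$.
\end{proof}

\subsection{Linearization}

Let $K$ be $\mathbb Q$ or $\mathbb F_p$. Fix a finite-dimensional $K$-algebra $B=B_0\oplus I$, where $B_0$ is a unital subalgebra and $I$ is an ideal with $I^{c+1}=0$. Put $e=\dim I$. Fix also a homomorphism $\rho:G\to B^\times$ such that the projection $\Gamma$ of $\rho(G)$ to $B_0$ is a finite group.

\begin{lemma}
\label{le:linear}
If $\rho(H(w))\neq1$ for some $w$, then this holds for some $w$ of length less than
$$\Delta=|\Gamma|^n(ne+1)^c.$$
If $\Gamma$ is trivial, then the existence of such a $w$ can be decided in polynomial time.
\end{lemma}
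\begin{proof}
Choose a basis $b_1,\ldots,b_e$ of $I$ with weights $\omega_j\in\{1,\ldots,c\}$, such that $I^i$ is spanned by the basis vectors of weight at least $i$. Write a tuple $h\in\rho(G)^X$ as
$$h(x)=\gamma(x)+\sum_jy_{x,j}b_j,\qquad\gamma\in\Gamma^X,$$
and give the coordinate $y_{x,j}$ the weight $\omega_j$.

Expand the product $h(v)$ for a word $v\in X^*$. The coefficient of a monomial of weight $i$ in the $y_{x,j}$ lies in $I^i$, and depends only on $\gamma$ and $v$. Therefore
\begin{equation}
\label{eq:expand}
h(v)=\gamma(v)+\sum_jp_{\gamma,v,j}(y)\,b_j,
\end{equation}
where all monomials of $p_{\gamma,v,j}$ have weight at most $\omega_j$.

Let $\mathcal M$ be the set of monomials of weight at most $c$, including $1$. It has at most $(ne+1)^c$ elements. Define a vector $\Phi(h)$ with coordinates indexed by $\Gamma^X\times\mathcal M$. For the $\gamma$ determined by $h$, its coordinate $(\gamma,\mu)$ is $\mu(y)$, and all other coordinates are $0$.

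By (\ref{eq:expand}), passing from $h$ to $h\circ\sigma_a$ replaces $y_{x,j}$ with a polynomial of weight at most $\omega_j$. So it replaces each member of $\mathcal M$ with a linear combination of members of $\mathcal M$, whose coefficients depend only on $\gamma$ and $a$. Hence there are linear maps $T_a$ and $\Lambda$, independent of $h$, such that
$$\Phi(h\circ\sigma_a)=T_a\Phi(h),\qquad h(u)-1=\Lambda\Phi(h).$$

Let $W_i$ be the span of the vectors $\Phi(\rho\circ h_0\circ\sigma_w)$ with $|w|\leqslant i$. Then $\dim W_0=1$ and $W_{i+1}=W_0+\sum_aT_aW_i$. The ambient space has dimension at most $\Delta$, so $W_i=W_{\Delta-1}$ for all $i\geqslant\Delta-1$. If $\Lambda$ does not vanish on this space, it does not vanish on one of the spanning vectors. This proves the first assertion.

If $\Gamma$ is trivial, then $\Delta$ is polynomial in $n$. The polynomials in (\ref{eq:expand}) are obtained by multiplying out the word letter by letter. Each of their coefficients is a sum of at most $(|v|+1)^c$ constants from a fixed finite set. So $T_a$, $\Lambda$ and the initial vector are computable in polynomial time. Now compute a basis of $W_{\Delta-1}$ consisting of reachable vectors: apply the $T_a$ to each basis vector found, and keep the result whenever it is independent of the previous ones. Each vector used is obtained by at most $\Delta$ applications of the $T_a$, so it has polynomial bit size. Finally, apply $\Lambda$ to this basis.
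\end{proof}

\subsection{Nilpotent and virtually nilpotent groups}

We use two classical facts, for which see \cite{Seg}. Finitely generated nilpotent groups are residually finite and have finite torsion subgroups. The torsion-free ones embed in groups $UT_d(\mathbb Z)$ of unitriangular matrices.

\begin{proposition}
\label{pr:nilp}
If $G$ is finitely generated and nilpotent, then nullity of HDT0L systems over $G$ is decidable in polynomial time.
\end{proposition}
\begin{proof}
The group $G$ embeds in the product of its quotient by the torsion subgroup and a finite nilpotent quotient. The latter is a product of finite $p$-groups, and a finite $p$-group embeds in some $UT_d(\mathbb F_p)$. So $G$ embeds in a finite product of groups $UT_d(K)$, with each $K$ equal to $\mathbb Q$ or some $\mathbb F_p$. Apply Lemma \ref{le:linear} to each factor. Here $B_0$ consists of the scalar matrices, $I$ consists of the strictly upper triangular matrices, and $\Gamma$ is trivial.
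\end{proof}

\begin{proposition}
\label{pr:virt}
If $G$ is finitely generated and virtually nilpotent, then nullity of HDT0L systems over $G$ is in \PSPACE.
\end{proposition}
\begin{proof}
Choose a torsion-free nilpotent normal subgroup $N$ of finite index. Embed it in some $UT_d(\mathbb Z)$, and let $\rho$ be the induced representation of $G$. It is a faithful representation by integer matrices. As $N$ is normal, $\rho(N)$ consists of block diagonal matrices with unitriangular blocks.

Let $B$ be the $\mathbb Q$-span of $\rho(G)$, and $J$ the span of the $\rho(g)-1$ with $g\in N$. Then $J^d=0$ and $BJ=JB$, so $I=BJ$ is a nilpotent ideal. The algebra $B/I$ is a quotient of $\mathbb Q[G/N]$, so it is semisimple. By Wedderburn's principal theorem $B=B_0\oplus I$ for a unital subalgebra $B_0$. The projection $\Gamma$ of $\rho(G)$ to $B_0$ is a quotient of $G/N$. Thus Lemma \ref{le:linear} applies.

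We next bound the entries of $\rho(g)$ when $g$ is a product of $\ell$ generators. Write each factor as $\gamma+\eta$ with $\gamma\in\Gamma$ and $\eta\in I$, and expand. Terms with more than $c$ factors $\eta$ vanish. There are at most $(\ell+1)^c$ other terms. Each has the form $\gamma_0\eta_1\gamma_1\cdots\eta_j\gamma_j$ with $j\leqslant c$, so it belongs to a fixed finite set. Hence the entries of $\rho(g)$ are $O((\ell+1)^c)$.

Suppose that $H$ is not null. By Lemma \ref{le:linear} we have $H(w)\neq1$ for some $w$ with $|w|<\Delta$, and $H(w)$ is a product of at most $D^{\Delta+1}$ generators. So $\rho(H(w))-1$ has a non-zero integer entry with $O(\Delta\log D)$ binary digits. The number of its prime divisors is at most exponential in the size of $H$. Therefore some prime with polynomially many digits does not divide it.

A nondeterministic algorithm now guesses a modulus with polynomially many digits. It then guesses the input letter by letter, storing only the matrices in the registers, reduced by this modulus. It accepts if the value of $u$ is not the identity matrix. The algorithm uses polynomial space, and has an accepting run exactly when $H$ is not null. Savitch's theorem completes the proof.
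\end{proof}

\section{Indexed languages}
\label{sec:indexed}

\subsection{Productive and useful nonterminals}

An \emph{indexed grammar} over $S$ has a finite set $\mathcal N$ of nonterminals, a start symbol $Z\in\mathcal N$, and a finite set $\mathcal F$ of flags. Each occurrence of a nonterminal carries a stack of flags, written with its top on the left. We use the usual normal form \cite{Aho}, whose rules act as follows for every stack $\tau$:
$$
\begin{array}{ll}
Y[\tau]\to v\quad(v\in S^*),\qquad & Y[\tau]\to Y_1[\tau]\,Y_2[\tau],\\
Y[\tau]\to Y_1[g\tau]\quad\text{(push)}, & Y[f\tau]\to Y_1[\tau]\quad\text{(pop)}.
\end{array}
$$
We put at the bottom of the stack an extra flag $\bot$, which is never pushed or popped. For $\tau\in\mathcal F^*\bot$ let $L(Y,\tau)$ be the set of terminal words derivable from $Y[\tau]$. The language of the grammar is $L=L(Z,\bot)$. Put
$$P(\tau)=\{Y\mid L(Y,\tau)\neq\emptyset\},$$
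and put $P(\varepsilon)=\emptyset$ for the empty stack $\varepsilon$.

For $f\in\mathcal F\cup\{\bot\}$ consider derivations from $Y[f]$ in which nonterminals with empty stack are never rewritten. Let $K(Y,f)\subseteq(S\cup\mathcal N)^*$ be the set of resulting words in terminals and such nonterminals. Then $L(Y,f\tau)$ is obtained from $K(Y,f)$ by substituting $L(Y',\tau)$ for each nonterminal $Y'$. Consequently $P(f\tau)=\delta(P(\tau),f)$, where
$$\delta(P,f)=\{Y\mid K(Y,f)\cap(S\cup P)^*\neq\emptyset\}.$$
The next lemma is the standard saturation argument, with a bound on the witnesses.

\begin{lemma}
\label{le:saturation}
In elementary time one can compute all the sets $\delta(P,f)$, and a word $\kappa(P,f,Y)\in K(Y,f)\cap(S\cup P)^*$ for every $Y\in\delta(P,f)$.
\end{lemma}
\begin{proof}
Put $\delta_0(P,f)=\emptyset$. Obtain $\delta_{i+1}(P,f)$ from $\delta_i(P,f)$ by adding every $Y$ which has one of the following:
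\begin{enumerate}
\item a terminal rule;
\item a rule popping $f$ and leading to some $Y_1\in P$;
\item a rule leading to $Y_1Y_2$, with $Y_1,Y_2\in\delta_i(P,f)$;
\item a rule pushing $g$ and leading to some $Y_1\in\delta_i(\delta_i(P,f),g)$.
\end{enumerate}
In the first three cases a witness $\kappa(P,f,Y)$ is immediate. In the fourth, take the witness $\kappa(\delta_i(P,f),g,Y_1)$ and replace each nonterminal $Y'$ in it by $\kappa(P,f,Y')$. Thus $\delta_i(P,f)\subseteq\delta(P,f)$. A bound $\ell\geqslant2$ on the lengths of the witnesses and of the terminal rules is at most squared at each step.

Conversely, suppose that a word of $K(Y,f)\cap(S\cup P)^*$ has a derivation tree of height at most $i$. We show by induction on $i$ that $Y\in\delta_i(P,f)$. Only the case of a push at the root needs comment. Cut the subtree of $Y_1[gf]$ at the first nodes with stack $f$. The parts below the cuts have height less than $i$, so the nonterminals at the cuts belong to $\delta_{i-1}(P,f)$. The upper part also has height less than $i$, so $Y_1\in\delta_{i-1}(\delta_{i-1}(P,f),g)$, as required.

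The sets increase with $i$, and $\delta_{i+1}$ is determined by $\delta_i$. So they stabilize after at most $|\mathcal N|\,2^{|\mathcal N|}(|\mathcal F|+1)$ steps.
\end{proof}

Let $U(\tau)$ be the set of all $Y$ such that $Y[\tau]$ labels a node in a derivation tree of some word of $L$. Clearly $U(\tau)\subseteq P(\tau)$.

\begin{lemma}
\label{le:useful}
The set $U(f\tau)$ is determined by $f$, $P(\tau)$ and $U(\tau)$. This dependence, and the set $U(\bot)$, can be computed in elementary time.
\end{lemma}
\begin{proof}
Write $Y_1\leadsto_{P,f}Y$ if $Y_1[f]$ derives a word consisting of one occurrence of $Y[f]$, terminals, and members of $P$ with empty stack. As before, nonterminals with empty stack are not rewritten.

This relation is computable in elementary time. Replace the bottom flag by a fresh copy $\hat f$, to which the pop rules for $f$ also apply. Let the members of $P$ with empty stack produce the empty word, and let $Y[\hat f]$ produce a new terminal $\#$. Then ask whether $Y_1[\hat f]$ derives a terminal word containing exactly one $\#$. This is an emptiness test for the intersection of an indexed language with a regular one \cite{Aho}, which Lemma \ref{le:saturation} also provides.

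Let $E$ be the set of all $Y_1$ obtained from a member of $U(\tau)$ by a rule pushing $f$. For $f\tau=\bot$ put $E=\{Z\}$. We claim that
$$U(f\tau)=\{Y\in P(f\tau)\mid Y_1\leadsto_{P(\tau),f}Y\text{ for some }Y_1\in E\}.$$
Given a node $Y[f\tau]$ in a derivation tree, go back along the path to it until the push which created this occurrence of $f$, or until the root if $f=\bot$. This gives $Y_1\in E$. Cutting the subtree of $Y_1[f\tau]$ at the given node and at the first nodes with stack $\tau$ shows that $Y_1\leadsto_{P(\tau),f}Y$.

Conversely, take a derivation tree containing the node from which $Y_1$ is obtained, and replace the subtree at this node. Start with the push, and continue with the derivation witnessing $Y_1\leadsto_{P(\tau),f}Y$. (For $f=\bot$, start this derivation at the root.) All remaining nonterminals derive terminal words, so the tree can be completed.
\end{proof}

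\subsection{From a grammar to a transducer}

\begin{proposition}
\label{pr:grammar}
For every finitely generated group $G$, the problem $\Inc(G)$ reduces in elementary time to nullity of transducers over $G$.
\end{proposition}
\begin{proof}
The transducer reads a stack $\tau\in\mathcal F^*\bot$ from the bottom upwards, its initial configuration corresponding to $\tau=\bot$. When $\tau=f\tau'$ has been read, its state is $(f,P(\tau'),P(\tau),U(\tau))$. By Lemmas \ref{le:saturation} and \ref{le:useful} this defines a finite automaton.

There are registers $x_Y$ and $x'_Y$ for $Y\in\mathcal N$. Initially $x_Y$ is the value of $\kappa(\emptyset,\bot,Y)$ for $Y\in P(\bot)$, and all other registers are $1$. For a word $\kappa$ over $S\cup\mathcal N$, write $\kappa(x)$ for the result of replacing each $Y$ by $x_Y$. On reading $g$ after $\tau$, the transducer performs
$$x'_Y\leftarrow x_Y\quad(Y\in\mathcal N),\qquad x_Y\leftarrow\kappa(P(\tau),g,Y)(x)\quad(Y\in P(g\tau)).$$
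Let $\nu(Y,\tau)$ be the value of $x_Y$ after reading $\tau$. By induction on $|\tau|$, for $Y\in P(\tau)$ this element is represented by some word of $L(Y,\tau)$.

In the state reached after $\tau=f\tau'$, we test the following equalities for every $Y\in U(\tau)$:
\begin{enumerate}
\item $x_Y=v$, for each terminal rule leading from $Y$ to $v$;
\item $x_Y=x_{Y_1}x_{Y_2}$, for each rule leading from $Y$ to $Y_1Y_2$ with $Y_1,Y_2\in P(\tau)$;
\item $x_Y=\kappa(P(\tau),g,Y_1)(x)$, for each rule pushing $g$ and leading from $Y$ to $Y_1\in\delta(P(\tau),g)$;
\item $x_Y=x'_{Y_1}$, for each rule popping $f$ and leading from $Y$ to $Y_1\in P(\tau')$.
\end{enumerate}
The right-hand sides in (3) and (4) have the values $\nu(Y_1,g\tau)$ and $\nu(Y_1,\tau')$, respectively. If $\tau=\bot$ and $Z\in P(\bot)$, we also test $x_Z=1$.

Suppose that all words of $L$ represent $1$. For $Y\in U(\tau)$ there are $\alpha,\beta\in S^*$ with $\alpha L(Y,\tau)\beta\subseteq L$. Since $G$ is a group, all words of $L(Y,\tau)$ represent the same element. Both sides of each of (1)--(4) are represented by words of $L(Y,\tau)$, so these tests succeed. The last test succeeds because $\nu(Z,\bot)$ is represented by a word of $L$.

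Conversely, suppose that the transducer is null, and take a derivation tree of a word of $L$. At each node $Y[\tau]$ we have $Y\in U(\tau)$, and the rule applied there gives one of the tests (1)--(4). By induction from the leaves, the word derived from this node represents $\nu(Y,\tau)$. At the root we obtain $\nu(Z,\bot)=1$.
\end{proof}

\begin{lemma}
\label{le:edtol}
Nullity of HDT0L systems over $G$ reduces in polynomial time to $\Inc(G)$.
\end{lemma}
\begin{proof}
Take $A$ as the set of flags, and $X\cup\{Z\}$ as the set of nonterminals. The start symbol pushes flags arbitrarily and is then replaced by $u$. A nonterminal $x$ pops $a$ and becomes $\sigma_a(x)$, and $x[\bot]$ becomes $h_0(x)$. This grammar generates $\{h_0(\sigma_w(u))\mid w\in A^*\}$. To put it in normal form, treat the bottom marker as an ordinary flag pushed at the start, and split long right-hand sides.
\end{proof}

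\section{Proof of Theorems \ref{th:main}, \ref{th:indexed} and \ref{th:hard}}

{\em Proof of Theorem \ref{th:hard}.} By Lemma \ref{le:persistent} the group has a persistent pair. So nullity of transducers is \ACK-hard by Proposition \ref{pr:ackhard}. Lemma \ref{le:normal} transfers this to $\Eq(G)$ and to nullity of HDT0L systems, and Lemma \ref{le:edtol} then transfers it to $\Inc(G)$. \hfill$\square$

\medskip
{\em Proof of Theorem \ref{th:main}.} By Lemma \ref{le:normal} we may consider nullity instead of equivalence. The first statement is Proposition \ref{pr:nilp}. In the second, the upper bound is Proposition \ref{pr:virt}, and the lower bound follows from Lemma \ref{le:engel} and Proposition \ref{pr:pspacehard}. In the third, the upper bound is Proposition \ref{pr:ack}, and the lower bound follows from Lemma \ref{le:persistent} and Proposition \ref{pr:ackhard}. In both lower bounds Lemma \ref{le:normal} produces a system with two substitutions, to be compared with the system that always outputs $1$. \hfill$\square$

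\medskip
{\em Proof of Theorem \ref{th:indexed}.} By Proposition \ref{pr:grammar} and Lemma \ref{le:normal}, the problem $\Inc(G)$ reduces in elementary time to $\Eq(G)$. By Theorem \ref{th:main} it therefore belongs to \ACK, and is solvable in elementary time if $G$ is virtually nilpotent. In the remaining case it is \ACK-hard by Theorem \ref{th:main} and Lemmas \ref{le:normal} and \ref{le:edtol}. \hfill$\square$

\end{document}
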